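\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{rem}[theorem]{Remark}

\title{Nonparametric instrumental regression under the weak axiom of revealed preference: optimal rates without smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

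\begin{document}
\maketitle

\begin{abstract}
This paper studies the estimation of a demand system for $k$ goods with endogenous prices and income, when nothing is known about the demand except that it is rational. No smoothness and no source condition are assumed. We prove that the weak axiom of revealed preference alone gives a demand function half a derivative in $L^2$, and that the set of all such functions has metric entropy of exact order $r^{-(k+1)}$ at scale $r$. Hence the economic constraints regularize the inverse problem by themselves. If the operator is ill-posed of degree $a$, then constrained least squares without a penalty converges with the optimal exponent $1/(1+2a)$ in the deterministic setting, and the minimax root mean square error in the stochastic setting is of order $n^{-1/(k+3+4a)}$. The lower bounds hold already for smooth, strictly concave utilities, so that the symmetry of the Slutsky matrix does not improve the rates. The stochastic rate is attained for every $k$ if the operator is known or sufficiently well estimated, and for $k\le3$ with a nonparametric estimate of the operator from the same data. For exogenous regressors with unknown density, the rate is $n^{-1/(k+3)}$ for every $k$.
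\end{abstract}

\section{Motivation}

Suppose that a sample $(Y_i,X_i,W_i)_{i=1,\ldots,n}$ follows the model
\[
Y=g(X)+\eps,\qquad \E(\eps|W)=0,
\]
where $Y$ is the observed demand of a consumer, $X$ collects the prices and the budget, and $W$ is an instrument. Let there be $k\ge2$ goods and put $d:=k-1$. Demand is homogeneous of degree $0$, so we may fix the price of the last good at $1$. The demand for that good is determined by the budget constraint. Thus $X=(P,Z)$ takes values in $\R^d\times\R$, and $Y$ and $g$ take values in $\R^d$.

Throughout, $X$ has a bounded density on a closed box $\Omega\subset\R^k_{>0}$. The instrument has a density $f_W$, bounded above and away from zero, with respect to a known finite measure on a space $\Omega_W$. Then $g$ solves the equation
\[
Tg=h,\qquad Tf:=f_W\,\E(f(X)|W=\cdot),\quad h:=f_W\,\E(Y|W=\cdot),
\]
with a bounded operator $T\colon L^2(\Omega)\to L^2(\Omega_W)$ acting componentwise.

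This equation is typically ill-posed, and the standard convergence rates rest on a smoothness or source condition for $g$ (see \cite{HH05,BCK07,DFFR11,CR11,CC18}). If $g$ has $s$ derivatives and $T$ smooths by $a$ derivatives, the optimal rate is $n^{-s/(2s+2a+k)}$. Economic theory, however, does not provide a bound on the derivatives of $g$. It provides the integrability conditions: the Slutsky matrix $\nabla_pg+\partial_zg\cdot g^T$ is symmetric and negative semi-definite.

Grasmair, Scherzer and Vanhems \cite{GSV13} imposed these non-convex constraints in Tikhonov regularization. They obtained rates in $H^1$ for solutions that satisfy a projected source condition and a smallness condition. There the stability comes from the Sobolev penalty. Shape restrictions are also known to improve the finite sample behaviour of smooth estimators, see \cite{BHP12} for the Slutsky inequality and \cite{CW17} for monotonicity. These results leave open what the theory of the consumer contributes by itself. Does rationality alone allow one to recover $g$, and if so, how fast?

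The same question has a long history for exogenous, noise-free data. Mas-Colell \cite{MC78} and K\"ubler, Malhotra and Polemarchakis \cite{KMP21} proved recovery results, without rates, under Lipschitz type conditions. Hosoya \cite{Hos22} proved compactness for classes of demand functions with uniform Lipschitz bounds. Beigman and Vohra \cite{BV06} showed that the class of all demand functions is not learnable uniformly over all price distributions, and obtained positive results for restricted classes. We are not aware of an earlier convergence rate under rationality alone, even for $W=X$.

We answer the question using only the weak axiom of revealed preference. The results are the following.
\begin{itemize}
\item Every demand function satisfies $\norm{g(\cdot+e)-g}_{L^2}\le C|e|^{1/2}$. The set of all demand functions can be covered by $\exp(Cr^{-(k+1)})$ balls of radius $r$ in $L^2$ (Theorems~\ref{th:reg} and~\ref{th:entropy}).
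\item With operator error $\delta$ and data error $\gamma$, constrained least squares without any penalty converges at the rate $(\delta+\gamma)^{1/(1+2a)}$ (Theorem~\ref{th:det}).
\item For given $T$, the minimax root mean square error is of order $n^{-1/(k+3+4a)}$ (Corollary~\ref{co:minimax}). The rate persists for unknown $T$ if $W=X$, if $T$ can be estimated accurately enough, or, under a standard sieve condition, if $k\le3$.
\end{itemize}
All of these orders are optimal, without logarithmic gaps, even among demands generated by smooth and strictly concave utilities. The stochastic rate is faster than the rate $n^{-1/(2k+2+4a)}$ that half a derivative would give. The reason is that a rational demand can oscillate quickly only in one direction at each point, and this direction is determined by the demand itself.

Section~\ref{se:set} contains the analysis of the constraint set, which is the main part of the work. Section~\ref{se:det} treats the deterministic problem and constructs the examples for all lower bounds. Section~\ref{se:stoch} deals with random samples.

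\section{The Constraint Set}\label{se:set}

Fix a closed box $\Omega'\subset\R^k_{>0}$ containing $\Omega$ in its interior. Demand is defined for all budgets, so we may regard $g$ as a function on $\Omega'$. Norms of functions are those of $L^2(\Omega)$ or $L^2(\Omega_W)$. The constants $c,C,r_0>0$ may change from line to line. They depend only on $\Omega$, $\Omega'$ and the constants in our assumptions.

An \emph{observation} is a triple $\xi=(x,y)=(p,z,y)$. Here $y\in\R^d$ holds the quantities of the first $d$ goods, and the rest of the budget is spent on the last one. At prices $p'$ this bundle costs
\[
L_\xi(p'):=z+\inner{y}{p'-p}.
\]
For two observations we put
\[
V(\xi,\xi'):=\min\{z-L_{\xi'}(p),\ z'-L_\xi(p')\}.
\]
If $V(\xi,\xi')>0$, then each bundle was strictly affordable when the other one was chosen.

\begin{definition}
We denote by $\cW$ the set of all Borel functions $g\colon\Omega'\to\R^d_{\ge0}$ with $\inner{p}{g(p,z)}\le z$ that satisfy the \emph{weak axiom}
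\[
V(\xi,\xi')\le0\qquad\text{for all $\xi,\xi'$ in the graph of $g$.}
\]
We denote by $\cU$ the set of demand functions on $\Omega'$ generated by $C^\infty$, strictly concave utilities on $\R^k_{\ge0}$ with positive partial derivatives.
\end{definition}

Every Borel demand function that maximizes a locally non-satiated utility lies in $\cW$. In particular, $\cU\subset\cW$. For smooth functions, this form of the weak axiom corresponds to the negative semi-definiteness of the Slutsky matrix, without symmetry (see \cite{KMS76}). Functions in $\cW$ may be discontinuous. They are bounded by the budget constraint, and we fix $B\ge1$ with $|g|\le B$ for all $g\in\cW$.

We begin with an estimate in the plane. For two goods, the Slutsky inequality $\partial_pg+g\,\partial_zg\le0$ is Burgers' equation with a signed source. Continuous solutions with a \emph{bounded} source are H\"older continuous with exponent $1/2$ (see \cite{Daf06,CMP23}). Besov estimates for rougher solutions come from the kinetic formulation (see \cite{LPT94,AMT26}), which also motivates the use of lines of fixed slope below. Here the source has no pointwise bound, and we need an $L^2$ estimate for a maximal function, with no logarithmic loss.

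\begin{lemma}\label{le:plane}
Let $R\subset\operatorname{int}R'$ be compact rectangles in the $(p,z)$-plane and let $G\colon R'\to[-B,B]$ be Borel. Assume that
\begin{equation}\label{eq:W}
\text{no two points with $p_1<p_2$ on a line of slope $s$ satisfy } G(x_1)<s<G(x_2).
\end{equation}
For $\tau>0$ and $x\in R$ define, with $\tau/0:=\infty$,
\[
\omega_\tau(x):=\sup\Bigl\{\min\Bigl\{G(x')-G(x),\frac{\tau}{|p'-p|}\Bigr\}:\ x'\in R',\ |z'-z-G(x)(p'-p)|\le\tau\Bigr\}.
\]
Then $\int_R\omega_\tau^2\le C\tau$, where $C$ depends only on $R$, $R'$ and $B$.
\end{lemma}

\begin{proof}
We have $0\le\omega_\tau\le2B$. The superlevel sets of $\omega_\tau$ are projections of Borel sets, so $\omega_\tau$ is Lebesgue measurable. Let $A_\tau$ be the set of all $x\in R$ such that
\begin{equation}\label{eq:regular}
\omega_{\rho\tau}(x)\le\rho^{3/4}\omega_\tau(x)\qquad\text{for }\rho=1,2,4,\ldots
\end{equation}
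It suffices to prove
\begin{equation}\label{eq:goodset}
\int_{A_\tau}\omega_\tau^2\le C\tau\qquad\text{for all }\tau>0.
\end{equation}
Indeed, for every $x$ the sequence $2^{-3i/4}\omega_{2^i\tau}(x)$ tends to zero and attains its maximum at some $i\ge0$. For this $i$ we have $x\in A_{2^i\tau}$ and $\omega_\tau(x)^2\le2^{-3i/2}\omega_{2^i\tau}(x)^2$. Thus \eqref{eq:goodset} gives $\int_R\omega_\tau^2\le C\sum_i2^{-3i/2}2^i\tau\le C\tau$.

In proving \eqref{eq:goodset} we may assume that $\tau$ is small, and we may restrict the integral to the set $A$ of those $x\in A_\tau$ with $\eta(x):=\omega_\tau(x)/2>\sqrt\tau$. All points constructed below are then within distance $C\sqrt\tau$ of $R$, and hence in $R'$.

Let $x\in A$ and $\eta=\eta(x)$. For
\[
s\in I(x):=[G(x)+2\eta/5,\ G(x)+3\eta/5]
\]
let $\Lambda(x,s)$ be the line of slope $s$ through $(p,z-2\tau)$. We claim that it contains points $x^-$ and $x^+$ with
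\begin{equation}\label{eq:witness}
G(x^-)<s,\quad|p^--p|\le10\tau/\eta,\qquad G(x^+)\ge s+\eta/5,\quad|p^+-p|\le19\tau/\eta.
\end{equation}
To find $x^-$, move from $x$ to the right with slope $G(x)+\eta/5$. This ray meets $\Lambda(x,s)$ after a horizontal distance of at most $10\tau/\eta$, and \eqref{eq:W} gives $G(x^-)\le G(x)+\eta/5<s$ at the intersection.

To find $x^+$, use the definition of $\omega_\tau$ to choose $x'$ with
\[
G(x')>G(x)+\eta,\qquad|p'-p|<\tau/\eta,\qquad|z'-z-G(x)(p'-p)|\le\tau.
\]
The height of $x'$ above $\Lambda(x,s)$ lies in $[2\tau/5,18\tau/5]$. Move from $x'$ to the left with slope $G(x)+4\eta/5$. This ray meets $\Lambda(x,s)$ after a horizontal distance of at most $18\tau/\eta$, and \eqref{eq:W} gives $G(x^+)\ge G(x)+4\eta/5$ at the intersection. This proves \eqref{eq:witness}.

Now fix a line $\Lambda$ of slope $s$ and let
\[
F:=\{x\in A: s\in I(x),\ \Lambda(x,s)=\Lambda\}.
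\]
Let $x_1,x_2\in F$ with $\eta_1:=\eta(x_1)\ge\eta_2:=\eta(x_2)$. Applying \eqref{eq:W} on $\Lambda$ gives $p_1^+<p_2^-$ and $p_2^+<p_1^-$. Together with \eqref{eq:witness} this yields
\begin{equation}\label{eq:close}
|p_1-p_2|\le29\tau/\eta_2,\qquad|p_1^+-p_2|\le48\tau/\eta_2.
\end{equation}
Since $x_1^+\in\Lambda(x_2,s)$, it follows that
\[
|z_1^+-z_2-G(x_2)(p_1^+-p_2)|\le2\tau+\frac{3\eta_2}{5}\cdot\frac{48\tau}{\eta_2}\le32\tau.
\]
Moreover, $G(x_1^+)-G(x_2)\ge\eta_1/5$. Let $\rho$ be the power of two with $32\eta_1/\eta_2\le\rho<64\eta_1/\eta_2$. Then $x_1^+$ is admissible in the definition of $\omega_{\rho\tau}(x_2)$, and \eqref{eq:regular} gives
\[
\eta_1/5=\min\{\eta_1/5,\rho\eta_2/48\}\le\omega_{\rho\tau}(x_2)\le2\eta_2(64\eta_1/\eta_2)^{3/4}.
\]
Hence $\eta_1\le C\eta_2$. So all values of $\eta$ on $F$ are comparable, and \eqref{eq:close} implies $\int_F\eta\,dp\le C\tau$.

Finally, parametrize the lines by their slope $s$ and intercept $t=z-2\tau-sp$, both of which stay in bounded intervals. As $|I(x)|=\eta(x)/5$, we obtain
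\[
\int_A\eta^2\,dx=5\int_A\int_{I(x)}\eta(x)\,ds\,dx=5\iint\Bigl(\int_{F(s,t)}\eta\,dp\Bigr)dt\,ds\le C\tau.\qedhere
\]
\end{proof}

The next result says that a bundle which almost satisfies the weak axiom against $g$ is close to the bundle prescribed by $g$.

\begin{proposition}\label{pr:stab}
Let $g\in\cW$, $0<r\le r_0$ and $\tau>0$. There is a function $w$ on $\Omega$ with $\norm{w}\le C(\sqrt\tau+\tau/r)$ and the following property. If $x=(p,z)\in\Omega$ and $|y|\le B$ satisfy
\[
V((x,y),\xi')\le\tau\quad\text{for all $\xi'$ in the graph of $g$ with }|p'-p|\le r,
\]
then $|y-g(x)|\le w(x)$.
\end{proposition}

\begin{proof}
Fix $j\le d$ and freeze all prices except $p_j$. By the weak axiom, the function $G(p_j,z):=g_j(p,z)$ satisfies \eqref{eq:W}, and so does $-G(-p_j,z)$. Let $\omega^+_{j,\tau}$ and $\omega^-_{j,\tau}$ be the corresponding maximal functions, regarded as functions on $\Omega$. They are measurable as before, and Lemma~\ref{le:plane} and Fubini's theorem give $\norm{\omega^\pm_{j,\tau}}^2\le C\tau$.

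Let $\xi=(x,y)$ be as in the statement and suppose that $\eta:=y_j-g_j(x)>4\tau/r$. With $\ell:=4\tau/\eta<r$ and the $j$-th unit vector $e_j$, define
\[
x':=\bigl(p-\ell e_j,\ z-(g_j(x)+\eta/2)\ell\bigr)\in\Omega',\qquad\xi':=(x',g(x')).
\]
Then $z'-L_\xi(p')=\eta\ell/2=2\tau>\tau$. The assumption therefore forces
\[
\tau\ge z-L_{\xi'}(p)=(g_j(x)+\eta/2-g_j(x'))\,\ell,
\]
that is, $g_j(x')-g_j(x)\ge\eta/4$. Since $|z'-z-g_j(x)(p_j'-p_j)|=2\tau$, we get $\omega^+_{j,2\tau}(x)\ge\min\{\eta/4,2\tau/\ell\}=\eta/4$.

The case $g_j(x)-y_j>4\tau/r$ follows by reflection. Thus we can take
\[
w:=4\sum_{j=1}^d\bigl(\tau/r+\omega^+_{j,2\tau}+\omega^-_{j,2\tau}\bigr).\qedhere
\]
\end{proof}

Let $\hat f(\nu)$ denote the coefficients of $f$ in the orthonormal Fourier basis $|\Omega|^{-1/2}e^{\mathrm i\inner{\nu}{x}}$ of the box $\Omega$. Let $P_N$ be the orthogonal projection onto the frequencies $|\nu|\le N$.

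\begin{theorem}\label{th:reg}
For all $g\in\cW$, all $e\in\R^k$ with $|e|\le c$, and all $N\ge1$,
\[
\norm{g(\cdot+e)-g}\le C|e|^{1/2}\qquad\text{and}\qquad\norm{g-P_Ng}\le CN^{-1/2}.
\]
\end{theorem}

\begin{proof}
Let $y=g(x+e)$. Replacing $(x+e,y)$ by $(x,y)$ changes each of the two terms in $V(\cdot,\xi')$ by at most $\tau:=(1+B)|e|$. Thus $V((x,y),\xi')\le\tau$ on the graph of $g$. Proposition~\ref{pr:stab} with $r=\sqrt\tau$ gives the first estimate.

If $g|_\Omega$ is extended periodically, its shift by $te_j$ differs from $g(\cdot+te_j)$ only on a strip of width $t$. As $g$ is bounded, we obtain $\sum_\nu|e^{\mathrm i\nu_jt}-1|^2|\hat g(\nu)|^2\le Ct$ for all $t>0$. Average over $t\in[0,1/N]$ and sum over $j\le k$. The resulting weights are bounded below for $|\nu|>N$, which proves the second estimate.
\end{proof}

Half a derivative in $k$ variables only yields the entropy bound $r^{-2k}$. To get the correct order, we record where a family of paraboloids touches the budget planes chosen by $g$. This adapts Minty's parametrization of monotone operators \cite{Min62} to the weak axiom.

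Choose $\mu>0$ so small that, with $\varrho:=\mu(B+B^2)$, the closed $3\varrho$-neighbourhood of $\Omega$ lies in $\Omega'$. Let $\Omega''$ be the closed $2\varrho$-neighbourhood of $\Omega$. For $(q,t)\in\R^d\times\R$ define
\[
Q_{q,t}(p):=t+\frac{|p-q|^2}{2\mu}.
\]

\begin{lemma}\label{le:minty}
For every $g\in\cW$ there is a map $y_g\colon\Omega''\to\{y:|y|\le B\}$ with the following properties.
\begin{enumerate}
\item[(i)] Let $\pi:=q+\mu y_g(q,t)$. If $\xi=(p,z,y)$ lies in the graph of $g$ and $z>Q_{q,t}(p)$, then $Q_{q,t}(\pi)\le L_\xi(\pi)$.
\item[(ii)] $|y_g(q,t)-y_g(q,t')|^2\le2|t-t'|/\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the closure of the graph of $g$, and then replace its fibre over each $x$ by the convex hull $\Gamma(x)$ of that fibre. The correspondence $\Gamma$ has non-empty convex values in the ball of radius $B$, and its graph is closed by Carath\'eodory's theorem.

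The inequality $V\le0$ passes to the closure. For fixed $x$ and $\xi'$, the set $\{y:V((x,y),\xi')\le0\}$ is convex, as it is either $\R^d$ or defined by one affine inequality. Applying this to each argument in turn shows that $V\le0$ for all pairs in the graph of $\Gamma$.

By Kakutani's theorem, the correspondence $y\mapsto\Gamma(q+\mu y,\,t+\mu|y|^2/2)$ has a fixed point $y_g(q,t)$ in the ball. Thus $\zeta:=(\pi,Q_{q,t}(\pi),y_g(q,t))$ lies in the graph of $\Gamma$, and $L_\zeta$ is the tangent plane of $Q_{q,t}$ at $\pi$.

In (i) we have $z>Q_{q,t}(p)\ge L_\zeta(p)$, so the claim follows from $V(\xi,\zeta)\le0$. For (ii), let $\zeta'$ be the point belonging to $(q,t')$. A direct computation gives
\[
0\ge V(\zeta,\zeta')=\tfrac\mu2|y_g(q,t)-y_g(q,t')|^2-|t-t'|.\qedhere
\]
\end{proof}

\begin{theorem}\label{th:entropy}
For $0<r\le r_0$, the set $\cW$ can be partitioned into at most $\exp(Cr^{-(k+1)})$ classes, each of diameter at most $Cr$ in $L^2(\Omega)$.
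\end{theorem}

\begin{proof}
Consider the grid of all $(q,t)\in\Omega''$ with $q\in r\Z^d$ and $t\in r^2\Z$. The coordinates of $q/r$ are positive integers. Let $m(q)$ be the largest $m$ such that one of them is divisible by $2^m$. At most $C2^{-m}r^{-d}$ points $q$ have $m(q)\ge m$, and therefore $\sum_q(1+m(q))\le Cr^{-d}$.

The \emph{code} of $g$ lists, for every grid point $(q,t)$, the half-open cube of the lattice $2^{-m(q)}r\Z^d$ that contains $y_g(q,t)$. Two functions belong to the same class if their codes agree.

To count the codes, fix $q$ and let $t$ run through its at most $Cr^{-2}$ consecutive values. For the first value there are at most $Cr^{-d}$ choices for the cube of side $r$ containing $y_g(q,t)$. For each further value there are at most $C$ choices, by Lemma~\ref{le:minty}(ii). Passing to the smaller cube contributes a factor $2^{dm(q)}$ for each $t$. Hence the logarithm of the number of codes is at most
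\[
C\sum_q\bigl(\log(1/r)+r^{-2}(1+m(q))\bigr)\le Cr^{-d-2}=Cr^{-(k+1)}.
\]

Now let $g$ and $\tilde g$ have the same code, and let $K$ be a large constant depending only on $d$ and $\mu$. Let $\xi=(p,z,y)$ lie in the graph of $g$, and let $\tilde\xi=(\tilde p,\tilde z,\tilde y)$ lie in the graph of $\tilde g$, with $(\tilde p,\tilde z)\in\Omega$ and $|p-\tilde p|\le r$. We claim that
\begin{equation}\label{eq:claim}
V(\xi,\tilde\xi)\le Kr^2.
\end{equation}
Proposition~\ref{pr:stab} with $\tau=Kr^2$ then gives $\norm{\tilde g-g}\le Cr$, as required.

Suppose that $\tau:=V(\xi,\tilde\xi)>Kr^2$, and put $D:=|y-\tilde y|$. The two terms in $V(\xi,\tilde\xi)$ add up to $\inner{y-\tilde y}{p-\tilde p}$. Hence $2\tau\le Dr$, which gives $D>2Kr$ and $\tau\le Br$. For large $K$ there is an integer $m\ge0$ with
\begin{equation}\label{eq:m}
2^mr\le\frac{\mu D}{3\sqrt d}<2^{m+1}r.
\end{equation}

For $s\in[1/3,2/3]$ let $L_s:=(1-s)L_\xi+sL_{\tilde\xi}$, and let $y_s$ be its gradient. The points $\tilde p-\mu y_s$ form a segment of length $\mu D/3$. By \eqref{eq:m}, we can fix $s$ such that one coordinate of $\tilde p-\mu y_s$ lies in $2^mr\Z$. Rounding the other coordinates gives $q\in r\Z^d$ with $m(q)\ge m$ such that $p_*:=q+\mu y_s$ satisfies $|p_*-\tilde p|\le\sqrt d\,r$. For every $t$,
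\begin{equation}\label{eq:Q}
Q_{q,t}(p')=L_s(p')+\beta+\frac{|p'-p_*|^2}{2\mu},\qquad\beta:=t+\frac\mu2|y_s|^2-L_s(p_*).
\end{equation}
Since $\tau\ge8r^2$, we can fix $t\in r^2\Z$ with $\tau/8\le\beta\le\tau/4$.

We check that $(q,t)$ is a grid point. From $V(\xi,\tilde\xi)>0$ we get $\tilde z-2Br\le L_\xi(\tilde p)\le\tilde z$, and so $|L_s(p_*)-\tilde z|\le Cr$. Hence $(q,t)$ is within $Cr$ of $(\tilde p-\mu y_s,\tilde z-\mu|y_s|^2/2)$, and it lies in $\Omega''$ for small $r$. Write $Q=Q_{q,t}$.

Both budgets lie above $Q$. Indeed,
\[
z-L_s(p)=s(z-L_{\tilde\xi}(p))\ge\tau/3,\qquad\tilde z-L_s(\tilde p)=(1-s)(\tilde z-L_\xi(\tilde p))\ge\tau/3,
\]
whereas by \eqref{eq:Q}, at both $p$ and $\tilde p$,
\[
Q-L_s\le\frac\tau4+\frac{(1+\sqrt d)^2r^2}{2\mu}<\frac\tau3
\]
for large $K$. Let $\pi:=q+\mu y_g(q,t)$ and $\tilde\pi:=q+\mu y_{\tilde g}(q,t)$. Lemma~\ref{le:minty}(i), applied to $g$ and to $\tilde g$, gives $Q(\pi)\le L_\xi(\pi)$ and $Q(\tilde\pi)\le L_{\tilde\xi}(\tilde\pi)$. As $Q\ge L_s+\tau/8$ everywhere, it follows that
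\[
(L_\xi-L_{\tilde\xi})(\pi)\ge\tau/8,\qquad(L_\xi-L_{\tilde\xi})(\tilde\pi)\le-\tau/8.
\]
Therefore $D|\pi-\tilde\pi|\ge\tau/4$. On the other hand, the equality of the codes and \eqref{eq:m} give
\[
|\pi-\tilde\pi|\le\mu\sqrt d\,2^{-m}r<6d\,r^2/D.
\]
Thus $\tau<24d\,r^2$, which is a contradiction for $K\ge24d$. This proves \eqref{eq:claim}.
\end{proof}

\begin{rem}
For quasilinear preferences with interior demand, $-g$ is the gradient of a convex function of the prices. The entropy is then governed by Bronshtein's theorem on convex functions \cite{Bro76}, and the exponent is $k-1$. Theorem~\ref{th:entropy} shows that income effects add two to the exponent. This has a geometric explanation, since
\[
V(\xi,\xi')=\tfrac12\inner{p'-p}{y'-y}-\bigl|z'-z-\tfrac12\inner{y+y'}{p'-p}\bigr|,
\]
and the last term is the vertical displacement in the Heisenberg group. The weak axiom is thus a cone condition like the one defining intrinsic Lipschitz graphs \cite{FSS06}. Each of the $k-1$ prices has weight one, and income has weight two.
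\end{rem}

\section{Convergence Rates}\label{se:det}

We measure the ill-posedness by the usual link conditions (see \cite{HH05,CR11}). For a non-increasing function $\kappa\colon[0,\infty)\to(0,1]$ let $\norm{f}_\kappa^2:=\sum_\nu\kappa(|\nu|)^2|\hat f(\nu)|^2$. With a constant $A\ge1$, the conditions are
\begin{align}
\norm{f}_\kappa&\le A\norm{Tf}\qquad\text{for all }f\in L^2(\Omega),\label{eq:L}\\
\norm{Tf}&\le A\norm{f}_\kappa\qquad\text{for all }f\in L^2(\Omega).\label{eq:U}
\end{align}
The problem is \emph{mildly ill-posed} of degree $a\ge0$ if $\kappa(N)=(1+N)^{-a}$, and \emph{severely ill-posed} if $\kappa(N)=\exp(-N^b)$ with $b>0$. The exogenous case $W=X$ corresponds to $a=0$. Condition \eqref{eq:L} will be used through its consequence
\begin{equation}\label{eq:PN}
\norm{P_Nf}\le A\,\kappa(N)^{-1}\norm{Tf}.
\end{equation}

\begin{theorem}\label{th:det}
Assume \eqref{eq:L}. Let $g^\dagger\in\cW$ satisfy $Tg^\dagger=h$, and let $\norm{T^\delta-T}\le\delta$ and $\norm{h^\gamma-h}\le\gamma$. Let $g^{\delta,\gamma}$ be any element of $\cW$ with
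\begin{equation}\label{eq:residual}
\norm{T^\delta g^{\delta,\gamma}-h^\gamma}\le\gamma+B|\Omega|^{1/2}\delta.
\end{equation}
Then, for every $N\ge1$,
\[
\norm{g^{\delta,\gamma}-g^\dagger}\le C\Bigl(N^{-1/2}+\frac{\delta+\gamma}{\kappa(N)}\Bigr).
\]
As $\delta+\gamma\to0$, the error is thus $O\bigl((\delta+\gamma)^{1/(1+2a)}\bigr)$ in the mildly ill-posed case and $O\bigl(|\log(\delta+\gamma)|^{-1/(2b)}\bigr)$ in the severely ill-posed case.
\end{theorem}

\begin{proof}
Put $f:=g^{\delta,\gamma}-g^\dagger$. As $\cW$ is bounded, \eqref{eq:residual} gives $\norm{Tf}\le C(\delta+\gamma)$. Estimate $P_Nf$ by \eqref{eq:PN} and $f-P_Nf$ by Theorem~\ref{th:reg}. The rates follow with $N=(\delta+\gamma)^{-2/(1+2a)}$ and $N^b=\frac12|\log(\delta+\gamma)|$, respectively.
\end{proof}

\begin{rem}
The function $g^\dagger$ satisfies \eqref{eq:residual}. Hence so does every minimizer of the residual over a subset of $\cW$ that contains $g^\dagger$, and no regularization parameter is needed. If $T$ is merely injective, then $g^{\delta,\gamma}$ still converges to $g^\dagger$, uniformly over $\cW$. Indeed, the closure of $\cW$ in $L^2(\Omega)$ is compact by Theorem~\ref{th:entropy}.
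\end{rem}

We now show that these results cannot be improved. The next lemma provides perturbations of a demand function that have width $r$ in the prices and width $r^2$ in the income, and that can be switched on independently of each other.

\begin{lemma}\label{le:bumps}
There exist $\lambda>0$, $\bar p\in\R^d$ and $0\ne\Phi\in C_c^\infty((0,1)^k;\R^d)$ with the following property. For $0<r\le r_0$ and $(\alpha,l)\in\Z^d\times\Z$ let
\[
b_{\alpha,l}(p,z):=\frac r\lambda\,\Phi\Bigl(\frac{\bar p-p}{r}-\alpha,\ \frac{\lambda z+|\bar p-p|^2/2}{r^2}-l\Bigr).
\]
Call the set where the argument of $\Phi$ lies in $(0,1)^k$ the \emph{cell} $(\alpha,l)$, and let $g_0(p,z):=(\bar p-p)/\lambda$. Then
\[
g_S:=g_0+\sum_{(\alpha,l)\in S}b_{\alpha,l}\in\cU
\]
for every set $S$ of cells that meet $\Omega$.
\end{lemma}

\begin{proof}
Choose $\bar p$ componentwise strictly larger than all price vectors in $\Omega'$. Choose $\lambda$ so large that $\inner{p}{g_0}<z$ on $\Omega'$. Let $U$ be a smooth function on $\R^d_{\ge0}$ with positive partial derivatives and negative definite Hessian such that
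\[
U(y)=\inner{\bar p}{y}-\lambda|y|^2/2\qquad\text{near }g_0(\Omega').
\]
One can take a sum of functions of one variable. The utility $\vartheta(y,y_k):=U(y)+y_k$ generates the interior demand $g_0$ on $\Omega'$, with utility level $z+|\bar p-p|^2/(2\lambda)$.

Fix $0\ne\varphi\in C_c^\infty((0,1)^k)$ with small $C^2$-norm and define
\[
u:=\vartheta+\frac{r^2}{\lambda}\sum_{(\alpha,l)\in S}\varphi\Bigl(\frac{\lambda y}{r}-\alpha,\ \frac{\lambda\vartheta}{r^2}-l\Bigr).
\]
The terms of the sum have disjoint supports. The support of each term consists of bundles that $\vartheta$ selects on the corresponding cell, and this cell lies in the interior of $\Omega'$ for small $r$. We work on one such support. Write $(v,\theta)$ for the argument of $\varphi$ and put $\Psi:=\nabla_v\varphi/(1+\partial_\theta\varphi)$. Then
\[
\partial_{y_k}u=1+\partial_\theta\varphi,\qquad\nabla_yu=(1+\partial_\theta\varphi)(\bar p-\lambda y+r\Psi),
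\]
so all partial derivatives are positive.

An indifference surface is given by $\theta+\varphi(v,\theta)=\mathrm{const}$. It is therefore a graph $\theta=\theta(v)$ with $|D^2\theta|\le1/2$. On it, $y_k=\vartheta-U(y)$ has the positive definite Hessian $\lambda(I+D^2\theta)$ as a function of $y$. Hence $D^2u$ is negative definite on $(\nabla u)^\perp$. By compactness of the supports, $D^2u-M\nabla u\nabla u^T$ is negative definite on them for large $M$. Outside the supports this holds for every $M>0$. Thus $-e^{-Mu}$ is a smooth, strictly concave utility, and its demand is characterized by the first order conditions for $u$.

These conditions say that $(y,y_k)$ is demanded at $p=\bar p-\lambda y+r\Psi$ and $z=\inner{p}{y}+y_k$. Inserting the formula for $U$, we find $y-g_0(p,z)=r\Psi/\lambda$ and
\[
\Bigl(\frac{\bar p-p}{r}-\alpha,\ \frac{\lambda z+|\bar p-p|^2/2}{r^2}-l\Bigr)=\bigl(v-\Psi,\ \theta+|\Psi|^2/2\bigr)=:F(v,\theta).
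\]
The map $F$ does not depend on $r$, is $C^1$-close to the identity, and equals the identity outside the support of $\varphi$. So it is a diffeomorphism of $(0,1)^k$ onto itself, and the assertion holds with $\Phi:=\Psi\circ F^{-1}$.
\end{proof}

The cells tile $\R^k$ up to a null set. They have volume $r^{k+1}/\lambda$, and those near $\Omega$ have diameter at most $Cr$. Hence the number of cells inside $\Omega$ is of order $r^{-(k+1)}$. For these cells, and with $t_r:=r^2/\lambda$,
\begin{equation}\label{eq:bump}
\norm{b_{\alpha,l}}^2=c\,r^{k+3},\qquad b_{\alpha,l+1}(p,z)=b_{\alpha,l}(p,z-t_r).
\end{equation}

\begin{theorem}\label{th:sharp}
\begin{enumerate}
\item[(i)] For $0<r\le r_0$, the set $\cU$ contains at least $\exp(cr^{-(k+1)})$ functions with mutual distances at least $cr$.
\item[(ii)] For every large $N$ there are $g,\tilde g\in\cU$ with
\[
cN^{-1/2}\le\norm{g-\tilde g}\le CN^{-1/2}\qquad\text{and}\qquad P_N(g-\tilde g)=0.
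\]
Under \eqref{eq:U} they satisfy $\norm{T(g-\tilde g)}\le C\kappa(N)N^{-1/2}$.
\end{enumerate}
Consequently the orders in Theorems~\ref{th:reg} and~\ref{th:entropy} are optimal on $\cU$. Under \eqref{eq:U}, no method improves the rates of Theorem~\ref{th:det} uniformly on $\cU$, even for $\delta=0$.
\end{theorem}

\begin{proof}
Let $J\asymp r^{-(k+1)}$ be the number of cells inside $\Omega$. By the Varshamov--Gilbert bound \cite[Lemma~2.9]{Tsy09}, there are $2^{J/8}$ sets $S$ of such cells, any two of which differ in at least $J/8$ cells. Now (i) follows from \eqref{eq:bump}.

For (ii), choose $r\asymp N^{-1/2}$ such that $\pi/t_r>N$ and the side length of $\Omega$ in the variable $z$ is an even multiple of $t_r$. Let $g=g_S$, where $S$ consists of all cells meeting $\Omega$ with even $l$. Define $\tilde g$ in the same way with odd $l$. On $\Omega$ we have $g-\tilde g=\sum_{\alpha,l}(-1)^lb_{\alpha,l}$. This function has norm of order $r$ and changes its sign under the shift $z\mapsto z+t_r$. Thus its Fourier coefficients vanish for $|\nu_k|<\pi/t_r$.

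For $\gamma\ge C\kappa(N)N^{-1/2}$, the datum $h^\gamma=Tg$ is compatible with both $g$ and $\tilde g$. Every method therefore has an error of at least $cN^{-1/2}$ for one of them.
\end{proof}

\section{Extension to the stochastic setting}\label{se:stoch}

In this section we fix a class $\cG$ with $\cU\subset\cG\subset\cW$, for instance the class of all demands generated by utility maximization. Our estimators take their values in $\cG$.

\begin{assumption}\label{as:stoch}
The data are an i.i.d.\ sample of $(Y,X,W)$, where $X$ and $W$ have densities as in Section~1. Moreover, $Y=g^\dagger(X)+\eps$ with $g^\dagger\in\cG$, $\E(\eps|W)=0$ and $\E(|\eps|^2|W)\le\sigma^2$ for a fixed $\sigma>0$.
\end{assumption}

We estimate expectations by the \emph{median of means}. Given $H\ge1$ and $n\ge16H$ i.i.d.\ real variables with variance at most $s^2$, split them into $\lceil8H\rceil$ blocks of nearly equal size and take the median of the block averages. By the inequalities of Chebyshev and Hoeffding, the error is at most $Cs\sqrt{H/n}$ with probability at least $1-e^{-H}$ (see \cite{LM19}).

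For $0<r\le r_0$, choose one element of $\cG$ from each class in Theorem~\ref{th:entropy} that meets $\cG$. This gives functions $g_1,\ldots,g_M$ with
\[
H:=3\log M+r^{-(k+1)}\le Cr^{-(k+1)}.
\]
Suppose that we are given test functions $\psi_{ij}\in L^2(\Omega_W;\R^d)$ for $i,j\le M$. Let $\hat m(l;i,j)$ be the median of means of $\inner{\psi_{ij}(W)}{Y-g_l(X)}$. In the spirit of the minimum distance method of Yatracos \cite{Yat85}, we define
\[
\hat g:=g_{\hat l},\qquad\text{where $\hat l$ minimizes }\ D(l):=\max_{i,j}|\hat m(l;i,j)|.
\]
If $n<16H$, we put $\hat g:=g_1$.

\begin{proposition}\label{pr:select}
Let Assumption~\ref{as:stoch} hold. Suppose that the $\psi_{ij}$ are non-random and satisfy, for some $R\ge1$ and some constant $A_1$,
\begin{equation}\label{eq:tests}
\norm{\psi_{ij}}\le R,\qquad\norm{T^*\psi_{ij}}\le A_1,\qquad\inner{T^*\psi_{ij}}{g_i-g_j}\ge A_1^{-1}\norm{g_i-g_j}-A_1r.
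\end{equation}
Then $\E\norm{\hat g-g^\dagger}^2\le C\bigl(r^2+R^2r^{-(k+1)}/n\bigr)$.
\end{proposition}

\begin{proof}
The loss is bounded, so we may assume $n\ge16H$. The variable $\inner{\psi_{ij}(W)}{Y-g_l(X)}$ has mean $\inner{T^*\psi_{ij}}{g^\dagger-g_l}$ and variance at most $CR^2$. Outside an event of probability $M^3e^{-H}\le r^2$, all $M^3$ medians of means therefore have error at most $e_n:=CR\sqrt{H/n}$.

Choose $j$ with $\norm{g_j-g^\dagger}\le Cr$. Outside that event we have $D(\hat l)\le D(j)\le Cr+e_n$. On the other hand, \eqref{eq:tests} gives
\[
D(\hat l)\ge\inner{T^*\psi_{\hat lj}}{g_{\hat l}-g^\dagger}-e_n\ge A_1^{-1}\norm{g_{\hat l}-g_j}-Cr-e_n.
\]
Hence $\norm{\hat g-g^\dagger}\le C(r+e_n)$.
\end{proof}

The operator enters only through the choice of the test functions. For this a rough approximation of $T$ is enough.

\begin{theorem}\label{th:upper}
Let Assumption~\ref{as:stoch} and \eqref{eq:L} hold. Let $\hat T$ be a bounded operator independent of the sample, for instance $\hat T=T$. For every $N\ge1$ there is an estimator $\hat g\in\cG$, depending on $T$ only through $\hat T$, such that
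\[
\E\norm{\hat g-g^\dagger}^2\le C\Bigl(\frac1N+\frac{N^{(k+1)/2}}{n\,\kappa(N)^2}+\mathbb P\Bigl(\norm{\hat T-T}>\frac{\kappa(N)}{6A}\Bigr)\Bigr).
\]
\end{theorem}

\begin{proof}
We may assume that $r:=N^{-1/2}\le r_0$. Put $R_0:=A/\kappa(N)$ and $\delta:=1/(6R_0)$. Let $\phi_{ij}$ be $P_N(g_i-g_j)$ normalized to unit length, or zero if this projection vanishes. Define $\psi_{ij}$ as the minimizer of the Tikhonov functional
\[
\psi\mapsto\norm{\hat T^*\psi-\phi_{ij}}^2+\delta^2\norm{\psi}^2.
\]
We condition on $\hat T$ and assume that $\norm{\hat T-T}\le\delta$.

By \eqref{eq:PN} we have $|\inner{\phi_{ij}}{f}|\le R_0\norm{Tf}$ for all $f$. The Riesz representation theorem thus yields $\psi$ with $T^*\psi=\phi_{ij}$ and $\norm{\psi}\le R_0$. At this $\psi$ the functional is at most $2\delta^2R_0^2$. Consequently
\[
\norm{\psi_{ij}}\le\sqrt2R_0,\qquad\norm{T^*\psi_{ij}-\phi_{ij}}\le2\sqrt2\,\delta R_0\le\tfrac12.
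\]
With $f=g_i-g_j$, Theorem~\ref{th:reg} now gives
\[
\inner{T^*\psi_{ij}}{f}\ge\norm{P_Nf}-\tfrac12\norm{f}\ge\tfrac12\norm{f}-Cr.
\]
So \eqref{eq:tests} holds with $R=\sqrt2R_0$, and Proposition~\ref{pr:select} applies.
\end{proof}

For the lower bound we reduce the problem to indirect regression, as in Chen and Reiss \cite{CR11}. There is an additional difficulty. The demand depends non-linearly on the utility, and the shape of $\Phi$ in Lemma~\ref{le:bumps} is only known implicitly. We create the vanishing moments that we need by arranging translates of $\Phi$ according to the Prouhet--Thue--Morse sequence.

\begin{theorem}\label{th:lower}
Fix a distribution of $(X,W)$ for which \eqref{eq:U} holds. For large $n$, every estimator $\hat g$ satisfies
\[
\sup\E\norm{\hat g-g^\dagger}^2\ge\begin{cases}c\,n^{-2/(k+3+4a)}&\text{in the mildly ill-posed case,}\\ c\,(\log n)^{-1/b}&\text{in the severely ill-posed case.}\end{cases}
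\]
The supremum is taken over $g^\dagger\in\cU$ and all errors permitted by Assumption~\ref{as:stoch}.
\end{theorem}

\begin{proof}
For $g=g_S$ as in Lemma~\ref{le:bumps}, generate the data by
\[
Y=g_0(X)+\E\bigl((g-g_0)(X)\,|\,W\bigr)+\zeta,
\]
where $\zeta$ is independent of $(X,W)$ and centred Gaussian with covariance $\sigma^2I/(4d)$. Since $|g-g_0|\le Cr$, Assumption~\ref{as:stoch} holds with $g^\dagger=g$ for small $r$. The Kullback--Leibler divergence between the samples generated by $g$ and $\tilde g$ is at most $Cn\norm{T(g-\tilde g)}^2$.

In the severely ill-posed case, take the pair from Theorem~\ref{th:sharp}(ii) with $N^b=\log n$. The divergence tends to zero, and the two-point bound \cite[Theorem~2.2]{Tsy09} shows that the risk is at least $c/N$.

In the mildly ill-posed case, fix an integer $m\ge\max\{a,1\}$. A \emph{block} is a family of cells $(\alpha,l+j)$, $0\le j<2^m$, with $l\in2^m\Z$. There are $J\asymp r^{-(k+1)}$ blocks inside $\Omega$. Let $\epsilon_j=1$ if the binary digit sum of $j$ is even, and $\epsilon_j=-1$ otherwise. In each of the $J$ blocks, include in $S$ either all cells with $\epsilon_j=1$ or all cells with $\epsilon_j=-1$. This gives $2^J$ functions in $\cU$.

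Changing the choice in one block changes $g_S$ by $\pm\Delta$, where $\Delta:=\sum_j\epsilon_jb_{\alpha,l+j}$. By \eqref{eq:bump}, we have $\norm{\Delta}^2\asymp r^{k+3}$ and
\[
|\hat\Delta(\nu)|=|\hat b_{\alpha,l}(\nu)|\prod_{s=0}^{m-1}\bigl|1-e^{-\mathrm i2^s\nu_kt_r}\bigr|\le C|\hat b_{\alpha,l}(\nu)|\min\{1,|\nu|r^2\}^m.
\]
As $m\ge a$, condition \eqref{eq:U} gives $\norm{T\Delta}^2\le Cr^{4a}\norm{b_{\alpha,l}}^2\le Cr^{k+3+4a}$. Choose $r$ as a small multiple of $n^{-1/(k+3+4a)}$. Then the divergence between hypotheses that differ in one block is at most $1/2$. The blocks are disjoint, so Assouad's lemma \cite[Theorem~2.12]{Tsy09} bounds the risk from below by $cJ\norm{\Delta}^2\ge cr^2$.
\end{proof}

\begin{corollary}\label{co:minimax}
Let $\cU\subset\cG\subset\cW$, and let $T$ be known and satisfy \eqref{eq:L} and \eqref{eq:U}. Then the minimax risk under Assumption~\ref{as:stoch} is
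\[
\inf_{\hat g}\,\sup\,\E\norm{\hat g-g^\dagger}^2\asymp\begin{cases}n^{-2/(k+3+4a)}&\text{in the mildly ill-posed case,}\\(\log n)^{-1/b}&\text{in the severely ill-posed case.}\end{cases}
\]
If $W=X$ has an unknown Lebesgue density that is bounded above and away from zero, the minimax risk is of order $n^{-2/(k+3)}$.
\end{corollary}

\begin{proof}
The lower bounds are given by Theorem~\ref{th:lower}. For the upper bounds apply Theorem~\ref{th:upper} with $N=n^{2/(k+3+4a)}$ and $N^b=\frac14\log n$, respectively.

If $W=X$, then $T$ is the multiplication by the density. The functions $\psi_{ij}:=(g_i-g_j)/\norm{g_i-g_j}$, with $0/0:=0$, satisfy \eqref{eq:tests} with $R=1$ and do not involve the density. Apply Proposition~\ref{pr:select} with $r=n^{-1/(k+3)}$.
\end{proof}

\begin{rem}
If $T$ is unknown, one can compute $\hat T$ from one half of the sample. By Theorem~\ref{th:upper}, applied conditionally on $\hat T$, the rates of Corollary~\ref{co:minimax} then hold in probability for every $k$ in two situations. In the mildly ill-posed case it suffices that $\norm{\hat T-T}=o_P(n^{-2a/(k+3+4a)})$, which is true of every $\sqrt n$-consistent estimator. In the severely ill-posed case any polynomial rate for $\hat T$ suffices, with $N^b$ a small multiple of $\log n$. Such rates are available for the kernel estimators used in \cite{DFFR11,GSV13}.
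\end{rem}

It remains to consider a nonparametric estimate of $T$ in the mildly ill-posed case. We use a standard approximation condition on a sieve for the instrument.

\begin{proposition}\label{pr:unknown}
Let Assumption~\ref{as:stoch}, \eqref{eq:L} and \eqref{eq:U} hold with degree $a>0$, and let $(X,W)$ have an unknown, bounded joint density. Assume that there are known orthogonal projections $\Pi_N$ in $L^2(\Omega_W)$, of rank at most $CN^k$, with $\norm{(I-\Pi_N)T}\le CN^{-a}$. Then there is an estimator $\hat g\in\cG$ with
\[
\E\norm{\hat g-g^\dagger}^2\le C\,n^{-2/(\max\{k+3,\,2k\}+4a)}.
\]
For $k\le3$ this is the optimal rate.
\end{proposition}

\begin{proof}
Let $n$ be large and $N_1:=n^{1/(2a+k)}$. Take $1/4$-nets, of cardinality at most $\exp(CN_1^k)$, of the unit spheres in the (real, scalar) ranges of $\Pi_{N_1}$ and $P_{N_1}$. For each pair $(\psi,\phi)$ from these nets, estimate $\inner{\psi}{T\phi}=\E\,\psi(W)\phi(X)$ by a median of means from the first half of the sample. The variances are bounded by the supremum of the joint density. Hence, with probability at least $1-\exp(-N_1^k)$, all errors are at most $e_n:=C(N_1^k/n)^{1/2}=CN_1^{-a}$.

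Among the operators with $\hat T=\Pi_{N_1}\hat TP_{N_1}$, choose one that minimizes the largest deviation of $\inner{\psi}{\hat T\phi}$ from these estimates. On the event above, the bilinear form of $\hat T-\Pi_{N_1}TP_{N_1}$ is at most $2e_n$ on the nets, so its norm is at most $4e_n$. Moreover,
\[
\norm{T-\Pi_{N_1}TP_{N_1}}\le\norm{(I-\Pi_{N_1})T}+\norm{T(I-P_{N_1})}\le CN_1^{-a}.
\]
Thus $\norm{\hat T-T}\le CN_1^{-a}$. Apply Theorem~\ref{th:upper} to the second half of the sample, with $N$ a small multiple of $\min\{N_1,n^{2/(k+3+4a)}\}$.
\end{proof}

\section{Conclusion}

We have determined how well a demand system can be recovered from instrumental data when rationality is the only prior information. The weak axiom of revealed preference makes the constraint set totally bounded in $L^2$, with half a derivative and entropy exponent $k+1$. It can therefore take the place of both the penalty and the source condition. The resulting rates are optimal in the deterministic and in the stochastic setting. They do not improve if one also assumes that the demand comes from a smooth, strictly concave utility, unless quantitative bounds on its smoothness are added.

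Two questions remain open. First, for $k\ge4$ and a mildly ill-posed operator estimated nonparametrically from the same sample, the rate in Proposition~\ref{pr:unknown} is slower than our lower bound, and we do not know the optimal rate. Second, the estimator of Section~\ref{se:stoch} searches over an exponentially large set and uses the degree of ill-posedness. It establishes what is statistically possible, but we have not given an efficient or adaptive procedure with the same rate.

\end{document}
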